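\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Pos}{pos}
\DeclareMathOperator{\Neg}{neg}
\newcommand{\trrams}{R^{\rm trans}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}
\newcommand{\proofend}{\unskip\nobreak\hfill$\Box$\par\smallskip}

\title{A short proof of the third-order Erd\H{o}s--Szekeres theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar point set is \emph{third-order monotone} if the third divided
differences of its $4$-tuples are all nonnegative or all nonpositive.
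Eli\'a\v{s} and Matou\v{s}ek proved that the number of points needed to force
an $n$-point third-order monotone subset is doubly exponential in~$n$.

We give a short proof of their lower bound. Their sets are replaced by
Minkowski sums, and their geometric lemmas and case analyses by one
observation: along a third-order monotone subset, the $0/1$ sequence recording
which neighboring points share a cluster is convex or concave. The same
argument improves the bound from $2^{2^{(1/2-o(1))n}}$ to $2^{2^{(1-o(1))n}}$.
\end{abstract}

\section{Introduction}

All point sets in this note are finite subsets of $\R^2$ with pairwise distinct
$x$-coordinates, and their points are always listed from left to right.

\heading{Monotone subsets of higher order. }
Erd\H{o}s and Szekeres \cite{ES35} showed that a large point set must contain
$n$ points forming a monotone sequence, and also $n$ points forming a convex or
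concave chain. Eli\'a\v{s} and Matou\v{s}ek \cite{EM13} recognized these
statements as the cases $k=1,2$ of a theorem about $k$th derivatives.

Following them, we call a $(k+1)$-tuple of points \emph{positive} if some
function $f\colon\R\to\R$ with $f^{(k)}\ge0$ everywhere passes through it, and
\emph{negative} if some $f$ with $f^{(k)}\le 0$ everywhere does. A set is
\emph{$k$th-order monotone} if it has only positive $(k+1)$-tuples or only
negative ones. It is in \emph{$k$-general position} if no polynomial of degree
less than $k$ passes through $k+1$ of its points. Let $\ES_k(n)$ be the least
$N$ for which any $N$ points in $k$-general position include a $k$th-order
monotone set of size~$n$.

\heading{Transitive colorings. }
There is a combinatorial counterpart of $\ES_k(n)$, considered in
\cite{FPSS12,EM13}. A $2$-coloring of the $(k+1)$-subsets of
$[N]=\{1,\dots,N\}$ is \emph{transitive} if the following holds for each
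$(k+2)$-subset $L$: when $L\setminus\{\min L\}$ and $L\setminus\{\max L\}$
agree in color, $L$ is \emph{homogeneous}, meaning that all of its
$(k+1)$-subsets have one color. We write $\trrams_{k+1}(n)$ for the least $N$
at which every transitive $2$-coloring has a homogeneous $n$-element set.

\heading{The theorem of Eli\'a\v{s} and Matou\v{s}ek. }
The function $\ES_1$ is quadratic and $\ES_2$ is exponential. The main result
of \cite{EM13} settles the next case.

\begin{theorem}[{\cite[Theorem~1.5]{EM13}}]\label{t:em}
If $n\ge2$, then $\trrams_4(2n+1)\ge\ES_3(2n+1)\ge 2^{2^{n-1}}+1$. Moreover,
$\ES_3(n)=2^{2^{\Theta(n)}}$.
\end{theorem}

We give a self-contained proof. The difficulty lies in the lower bound on
$\ES_3$, which we obtain in a stronger form.

\begin{theorem}\label{t:lb}
If $n\ge 2$, then $\ES_3(2n+1)\ge 2^{\binom{2n-2}{n-1}}+1$.
\end{theorem}

The proof is in Section~\ref{s:lb}. For the upper bound, put $\twr_1(x)=x$ and
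$\twr_{i+1}(x)=2^{\twr_i(x)}$.

\begin{prop}[\cite{EM13,MS14}]\label{p:ub}
If $n>k\ge2$, then $\ES_k(n)\le\trrams_{k+1}(n)\le\twr_k(2n)$.
\end{prop}

For completeness, Section~\ref{s:ub} proves this by the labeling argument of
Moshkovitz and Shapira \cite{MS14}; nothing in that section is new.
Since $\binom{2n-2}{n-1}\ge2^{n-1}$ and $\ES_3$ is nondecreasing,
Theorem~\ref{t:lb} and Proposition~\ref{p:ub} imply Theorem~\ref{t:em}. Since
$\binom{2n-2}{n-1}\ge 4^{n-1}/(2n-1)$, they even give
\begin{equation}\label{e:range}
2^{2^{(1-o(1))n}}\le \ES_3(n)\le 2^{2^{2n}}.
\end{equation}

\heading{Comparison with the original proof. }
The idea of replacing each point by a tiny and steep copy of a point set is
taken from \cite{EM13}, and so are the proportions of the copies. In that paper
the copies, called clusters, are bent along parabolas. A slope lemma compares
the parabolas and lines spanned by the resulting points. The signs of six types
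of $4$-tuples are then found from this lemma and a geometric sign criterion,
and a further case analysis, according to the two clusters containing the most
points of a monotone subset, finishes the proof.

Our clusters are translates of a single linear image of a set, and the map is
chosen to preserve second divided differences exactly. We examine triples
rather than $4$-tuples, which needs only the slopes of segments. The six signs
come out the same as in \cite{EM13}, but all at once, as the sign of the second
difference of a $0/1$ sequence. The final case analysis is replaced by the
remark that a convex $0/1$ sequence is constant apart from its end terms.

This also reveals that positive subsets gain points over only one of the two
sets being combined, and negative subsets over only the other. So the recursion
of the classical construction of sets without large convex or concave chains
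\cite{ES35,ES61} applies, with products in place of sums. This is where the
binomial coefficient comes from.

\heading{Related work. }
Tower-type lower bounds are known for two larger classes of colorings: those
given by order types in $\R^d$ \cite{EMRS14,BMP16}, and transitive (even
so-called monotone) colorings, by a theorem of Balko \cite{Bal19}. These
constructions do not provide planar point sets, so they do not bound $\ES_3$
from below. For $4$-tuples, the bound in \cite{Bal19} has the same constant
$1/2$ in the top exponent as Theorem~\ref{t:em}. Chen and Pohoata \cite{CP26}
recently used Theorem~\ref{t:em} as a black box to estimate their above--below
function. We know of no earlier proof of it other than the original one.

The above--below function is at least $\ES_3(n)$ \cite{CP26}, and so are the
Ramsey functions for order-type homogeneous sequences in $\R^3$ and for
one-sided sets of hyperplanes in $\R^4$ \cite{EM13}. Hence the lower bound in
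\eqref{e:range} holds for all three.

\heading{Open problems. }
\begin{enumerate}
\item Does $\frac1n\log_2\log_2\ES_3(n)$ converge, and to what? By
\eqref{e:range}, its limit points lie in $[1,2]$.
\item The order of magnitude of $\ES_k(n)$ for $k\ge4$ was asked for in
\cite{EM13}. Our argument does not determine it.
\end{enumerate}

\section{Divided differences}\label{s:defs}

The facts in this section are classical; see, e.g., \cite{Phi03}. For a
$(k+1)$-tuple $K$, let $g_K$ be the polynomial of degree at most $k$ passing
through $K$. The \emph{divided difference} $\Delta(K)$ is the coefficient of
$x^k$ in $g_K$. Thus $k$-general position means that $\Delta(K)\neq0$ for all
$(k+1)$-tuples~$K$. We write $\sgn K$ for the sign of $\Delta(K)$.

\begin{lemma}\label{l:dd}
{\rm (i)} A $(k+1)$-tuple $K$ is positive iff $\Delta(K)\ge0$, and negative iff
$\Delta(K)\le0$.

{\rm (ii)} For $L=\{p_1,\dots,p_{k+2}\}$ with $p_i=(x_i,y_i)$, there is a
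number $c$ such that $\Delta(L\setminus\{p_i\})=c-x_i\Delta(L)$ for all~$i$.
\end{lemma}

\heading{Proof. }
(i) We have $g_K^{(k)}\equiv k!\,\Delta(K)$, so $g_K$ proves the ``if'' parts.
Conversely, if a $k$ times differentiable $f$ passes through $K$, then $f-g_K$
has $k+1$ zeros, and Rolle's theorem gives a $\xi$ with
$f^{(k)}(\xi)=k!\,\Delta(K)$.

(ii) The polynomial $g_L(x)-\Delta(L)\prod_{j\ne i}(x-x_j)$ has degree at most
$k$ and passes through $L\setminus\{p_i\}$. Its coefficient of $x^k$ is that of
$g_L$ plus $\Delta(L)\bigl(\sum_j x_j-x_i\bigr)$.
\proofend

Subtracting the cases $i=1$ and $i=k+2$ of (ii) gives the usual recursion
\[
\Delta(L)=\frac{\Delta(L\setminus\{p_1\})-\Delta(L\setminus\{p_{k+2}\})}
{x_{k+2}-x_1}.
\]
The divided difference of a pair is its slope. So for triples and $4$-tuples,
listed from left to right, we get
\begin{align}
\Delta(u,v,w)&=\frac{\slope(vw)-\slope(uv)}{x(w)-x(u)},\label{e:triple}\\[1mm]
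\sgn\{z_1,z_2,z_3,z_4\}&=
\sgn\bigl(\Delta(z_2,z_3,z_4)-\Delta(z_1,z_2,z_3)\bigr).\label{e:quad}
\end{align}

\section{The upper bound}\label{s:ub}

This section proves Proposition~\ref{p:ub}. By Lemma~\ref{l:dd}(ii), each
$\Delta(L\setminus\{p_i\})$ lies between $\Delta(L\setminus\{p_1\})$ and
$\Delta(L\setminus\{p_{k+2}\})$. So in $k$-general position, coloring the
$(k+1)$-tuples by their signs is transitive, and
$\ES_k(n)\le\trrams_{k+1}(n)$.

Now take a transitive $2$-coloring on $[N]$ with no homogeneous $n$-element
set. A \emph{path} of color $c$ is an increasing sequence in which any $k+1$
consecutive terms have color $c$. By transitivity, deleting a term from a path
leaves a path of the same color. Hence paths are homogeneous and have fewer
than $n$ terms.

Let $\Pi_k=\{k,\dots,n-1\}^2$, ordered coordinatewise. For $r=k-1,\dots,1$, let
$\Pi_r$ consist of the down-sets of $\Pi_{r+1}$, ordered by inclusion. We give
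each $r$-tuple $v_1<\dots<v_r$ a label $\lambda(v_1,\dots,v_r)\in\Pi_r$. For
$r=k$, it records for each of the two colors the largest number of terms in a
path of that color ending with $v_1,\dots,v_k$. For $r<k$, it is the down-set
generated by the labels $\lambda(u,v_1,\dots,v_r)$ with $u<v_1$. We claim that
\[
\lambda(v_2,\dots,v_{r+1})\not\le\lambda(v_1,\dots,v_r)
\quad\text{whenever } v_1<\dots<v_{r+1}.
\]
For $r=k$ this holds because $v_{k+1}$ extends every path that ends with
$v_1,\dots,v_k$ and has the color of $\{v_1,\dots,v_{k+1}\}$. If it failed for
some $r<k$, then $\lambda(v_1,\dots,v_{r+1})$, being an element of the left
side, would belong to the right side. It would thus be at most
$\lambda(u,v_1,\dots,v_r)$ for some $u<v_1$, and the claim would fail for
$r+1$.

For $r=1$ the claim shows that the elements of $[N]$ have distinct labels, so
$N\le|\Pi_1|$. Down-sets of $\Pi_k$ correspond to staircase paths, whence
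$|\Pi_{k-1}|=\binom{2n-2k}{n-k}<2^{2n}$. With $|\Pi_r|\le2^{|\Pi_{r+1}|}$, this
gives $N<\twr_k(2n)$.
\proofend

\section{\boldmath The lower bound for $\ES_3$}\label{s:lb}

From now on $k=3$. Call a set \emph{positive} (\emph{negative}) if all of its
$4$-tuples are, and let $\Pos(P)$ and $\Neg(P)$ be the largest sizes of a
positive and of a negative subset of~$P$.

\begin{lemma}[Product lemma]\label{l:prod}
For any nonempty sets $P$ and $Q$ in $3$-general position, there is a set $R$
of $|P|\cdot|Q|$ points in $3$-general position with
\[
\Pos(R)\le\max\{\Pos(P)+2,\ \Pos(Q)\},\qquad
\Neg(R)\le\max\{\Neg(P),\ \Neg(Q)+2\}.
\]
\end{lemma}

\heading{Proof. }
For a small $\eps>0$, let
\[
R=\{p+T(q):p\in P,\ q\in Q\},\qquad\text{where }\
T(x,y)=(\eps^2x,\ \eps x+\eps^4y).
\]
As $\eps\to0$, the \emph{cluster} $p+T(Q)$ shrinks to $p$. So the clusters
occupy disjoint vertical strips, ordered like the points of $P$, and each
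cluster is ordered like $Q$. For $u,v\in R$, put $e(uv)=1$ if $u$ and $v$ share
a cluster, and $e(uv)=0$ otherwise.

\smallskip
\emph{Triples.} The map $T$ multiplies horizontal distances by $\eps^2$ and
turns a slope $s$ into $1/\eps+\eps^2s$. Thus, as $\eps\to 0$, slopes within a
cluster tend to $+\infty$, while slopes between clusters have finite limits.
Consider $u,v,w\in R$, listed from left to right. If they share a cluster, then
by \eqref{e:triple}, $\Delta(u,v,w)$ equals the divided difference of the
corresponding triple of $Q$. Otherwise, the denominator in \eqref{e:triple} has
a positive limit. In all cases, then,
\begin{equation}\label{e:three}
\Delta(u,v,w)\quad
\begin{cases}
\text{tends to }-\infty&\text{if } e(vw)-e(uv)=-1,\\
\text{stays bounded}&\text{if } e(vw)-e(uv)=0,\\
\text{tends to }+\infty&\text{if } e(vw)-e(uv)=+1.
\end{cases}
\end{equation}

\emph{Signs.} Let $K=\{z_1,\dots,z_4\}\subseteq R$ and $e_i=e(z_iz_{i+1})$. If
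all $e_i$ are $1$, then by \eqref{e:quad} and the above, $K$ has the sign of
the corresponding $4$-tuple of $Q$. If all are $0$, then $K$ tends to a
$4$-tuple of $P$, and by continuity it eventually has the same nonzero sign. If
the $e_i$ are not all equal, then $e_3-e_2\ne e_2-e_1$, so by \eqref{e:quad}
and \eqref{e:three} we eventually have
\begin{equation}\label{e:rule}
\sgn K=\sgn(e_1-2e_2+e_3)\ne0 .
\end{equation}
Fix an $\eps$ small enough for all of the finitely many $4$-tuples. Then $R$ is
in $3$-general position.

\smallskip
\emph{Monotone subsets.} Let $\{z_1,\dots,z_m\}\subseteq R$ be positive, and
again write $e_i=e(z_iz_{i+1})$. By \eqref{e:rule}, the $0/1$ sequence
$e_1,\dots,e_{m-1}$ is convex:
\[
2e_i\le e_{i-1}+e_{i+1}\qquad(2\le i\le m-2).
\]
An inner term equal to $1$ forces both of its neighbors to be $1$, and hence
all terms. In that case the whole set lies in one cluster, and $m\le\Pos(Q)$.
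Otherwise all inner terms are $0$. Then $z_2,\dots,z_{m-1}$ lie in distinct
clusters, and $m-2\le\Pos(P)$.

For a negative set, the sequence of the $1-e_i$ is convex instead. So either
all $m$ points lie in distinct clusters and $m\le\Neg(P)$, or
$z_2,\dots,z_{m-1}$ lie in one cluster and $m-2\le\Neg(Q)$.
\proofend

\heading{Proof of Theorem~\ref{t:lb}. }
By induction on $a+b$, we construct for all $a,b\ge1$ a set $P_{a,b}$ in
$3$-general position with
\[
|P_{a,b}|=2^{\binom{a+b-2}{a-1}},\qquad
\Pos(P_{a,b})\le 2a,\qquad \Neg(P_{a,b})\le 2b.
\]
If $a=1$ or $b=1$, two points will do. Otherwise, apply Lemma~\ref{l:prod} to
$P=P_{a-1,b}$ and $Q=P_{a,b-1}$. The lemma gives the two inequalities, and
Pascal's rule gives the size. The set $P_{n,n}$ has $2^{\binom{2n-2}{n-1}}$
points and no third-order monotone subset of size $2n+1$.
\proofend

\end{document}
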